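\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

\begin{document}
\title{Optimal regularity of vector-valued gradient flows with a non-smooth convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the gradient flow of the Dirichlet energy plus a convex Lipschitz potential $F$, for maps into $\RR^m$. When $F$ is the Euclidean norm, this is the parabolic singular cooperative system, a vector-valued two-phase obstacle problem. We prove that its solutions have bounded second space derivatives, which is the optimal regularity. The estimate holds for every norm with Dini continuous gradient, for Dini coefficients, and for non-diagonal operators close to the Laplacian. We then ask which potentials have this property. It is necessary that every subdifferential of $F$ be centrally symmetric. This is also sufficient for piecewise affine potentials, for homogeneous potentials with Dini continuous gradient off the origin, and for all homogeneous potentials on $\RR^2$. Thus the estimate holds for every norm on $\RR^2$, while for a polyhedral norm it holds exactly when the dual ball is a zonotope.
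\end{abstract}

\section{Introduction}

Free boundaries appear in reaction-diffusion models whenever the reaction rate jumps at some value of the unknown. A basic example with several components is the singular cooperative system
\begin{equation}\label{model}
\Delta u-\p_tu=\frac{u}{|u|}\,\chi_{\{|u|>0\}},\qquad u(x,t)\in\RR^m,
\end{equation}
studied in \cite{ASUW} in the stationary case and in \cite{AFSW} in the evolutionary case. For $m=1$ it is the two-phase obstacle problem. The right-hand side is bounded, so $D^2u\in L^p_{loc}$ for every finite $p$. The solution $u=\frac12(x_1)_+^2e$, $|e|=1$, shows that $D^2u$ need not be continuous. The question of optimal regularity is whether $D^2u$ is bounded.

We place \eqref{model} in a wider class. Given a convex Lipschitz function $F:\RR^m\to\RR$, the $L^2$ gradient flow of
\begin{equation}\label{energy}
\mathcal E(u)=\int\Big(\frac12|\nabla u|^2+F(u)\Big)\ud x
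\end{equation}
is $\Delta u-\p_tu\in\p F(u)$, where $\p F$ is the subdifferential. More generally, set $\CC_r=B_r\times(-r^2,0]\subset\RR^n\times\RR$ and consider
\begin{equation}\label{eq}
\LL u-\p_tu\in\lambda\,\p F(u)+g\qquad\text{a.e. in }\CC_1 .
\end{equation}
A solution is a map $u\in W^{2,1}_2(\CC_1;\RR^m)$ satisfying \eqref{eq}. The operator $\LL=A^{\alpha\beta}\p_\alpha\p_\beta$ has constant $m\times m$ matrix coefficients $A^{\alpha\beta}=A^{\beta\alpha}$, and repeated Greek indices are summed. Its anisotropy is measured by
\[
\eps(\LL)=\sup_{|\xi|=1}\big|A^{\alpha\beta}\xi_\alpha\xi_\beta-I\big| .
\]
The coefficients $\lambda:\CC_1\to\RR$ and $g:\CC_1\to\RR^m$ are always assumed to satisfy
\begin{equation}\label{data}
\lambda_0\le\lambda\le\lambda_0^{-1},\quad |g|\le\lambda_0^{-1},\quad
|\lambda(z)-\lambda(z')|+|g(z)-g(z')|\le\omega(d(z,z')).
\end{equation}
Here $\lambda_0>0$, $d$ is the parabolic distance, and $\omega$ is a Dini modulus (see Section 2).

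In the scalar case, boundedness of $D^2u$ was proved by Uraltseva \cite{U} for the stationary two-phase problem, by Shahgholian \cite{Sh} for general bounded monotone nonlinearities, and by Shahgholian, Uraltseva and Weiss \cite{SUW} for the parabolic two-phase problem. These proofs apply monotonicity formulas to the positive and negative parts of a directional derivative, a device that is not available for vectors. For stationary solutions of \eqref{model} the question was posed in \cite{ASUW}, and it was recently answered by Du, Tang and Wang \cite{DTW}. For the flow, \cite{AFSW} treats the growth at degenerate free boundary points and the regular part of the free boundary. To our knowledge, a bound for $D^2u$ has remained open there, and no criterion is known that tells which potentials admit such a bound.

We begin with the flow. A norm is called a \emph{Dini norm} if it is differentiable away from the origin and its gradient has a Dini modulus of continuity on the unit sphere. The $\ell^p$ norms with $1<p<\infty$ are examples.

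\begin{theorem}\label{thm1}
Let $n,m\ge1$ and let $F$ be a Dini norm on $\RR^m$. There is $\eps_0=\eps_0(n,F)>0$ such that, if $\eps(\LL)\le\eps_0$, every solution of \eqref{eq} satisfies
\begin{equation}\label{est}
\|D^2u\|_{L^\infty(\CC_{1/2})}+\|\p_tu\|_{L^\infty(\CC_{1/2})}\le C\big(1+\|u\|_{L^2(\CC_1)}\big),
\end{equation}
where $C$ depends only on $n,F,\lambda_0$ and $\omega$. In particular, \eqref{est} holds for \eqref{model}.
\end{theorem}

The special case of stationary solutions of \eqref{model} is the regularity theorem of \cite{DTW}. Our proof follows the quadratic part of $u$ from one scale to the next. This technique is due to Andersson, Shahgholian and Weiss \cite{ASW} and to Andersson, Lindgren and Shahgholian \cite{ALS,ALS2}; see also \cite{IMN} for scalar semilinear equations. We use it in the form of an exact differential equation for the Hessian averaged against the fundamental solution. While the affine part of $u$ is small, convexity pushes a large Hessian back. Afterwards the reaction is close to a constant or to an odd function, and neither contributes to the Hessian. No maximum principle enters, so non-diagonal operators are allowed.

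If $F$ has corners away from the origin, different parts of the reaction pass from the first regime to the second at different scales. The next theorem covers two such situations.

\begin{theorem}\label{thm2}
Let $\LL=\Delta$. Every solution of \eqref{eq} satisfies \eqref{est} in each of the following cases.
\begin{enumerate}
\item[(i)] $F(\xi)=\ell(\xi)+\sum_{j=1}^JF_j(B_j\xi-b_j)$, where $\ell$ is affine, $B_j:\RR^m\to\RR^{k_j}$ is linear, $b_j\in\RR^{k_j}$, and $F_j$ is a Dini norm on $\RR^{k_j}$.
\item[(ii)] $m=2$ and $F$ is an arbitrary norm.
\end{enumerate}
\end{theorem}

Both proofs use that norms are even, and this cannot be avoided. Call $F$ \emph{regular} if every solution of $\Delta u-\p_tu\in\p F(u)$ in $\CC_1$ has $D^2u\in L^\infty(\CC_{1/2})$. A set is centrally symmetric if it is invariant under reflection through some point.

\begin{theorem}\label{thm3}
Let $n\ge2$ and let $F:\RR^m\to\RR$ be convex and Lipschitz. If $\p F(a)$ is not centrally symmetric for some $a\in\RR^m$, then there is a stationary solution of $\Delta u\in\p F(u)$ in $B_1$ with $u(0)=a$ and
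\begin{equation}\label{loggrowth}
\liminf_{r\to0}\frac{1}{r^2|\log r|}\sup_{x\in B_r}|u(x)-a-\nabla u(0)x|>0 .
\end{equation}
In each of the following classes, $F$ is regular if and only if all of its subdifferentials are centrally symmetric:
\begin{enumerate}
\item[(a)] $F$ is the maximum of finitely many affine functions;
\item[(b)] $F$ is positively homogeneous of degree one and differentiable away from $0$, with Dini continuous gradient on the unit sphere;
\item[(c)] $m=2$ and $F$ is positively homogeneous of degree one.
\end{enumerate}
A polyhedral norm is regular if and only if it has the form $\sum_j|\theta_j\cdot\xi|$, that is, if and only if its dual ball is a zonotope.
\end{theorem}

For example, the $\ell^p$ norm on $\RR^3$ is regular for $1\le p<\infty$ and is not regular for $p=\infty$. We do not characterize regularity among all convex potentials. For $m\ge3$, symmetry of the subdifferentials alone does not imply \eqref{est}; see Proposition \ref{generic}.

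Section 2 collects the notation and the linear theory. Sections 3, 4 and 5 contain the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, in that order.

\section{Preliminaries}

We write $z=(x,t)$ and $d(z,z')=|x-x'|+|t-t'|^{1/2}$. Linear maps carry the operator norm. The letters $C,c$ denote positive constants that may depend on $n,F,\lambda_0,\omega$, but not on the solution.

\begin{definition}
A Dini modulus is a bounded nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\int_0^1\omega(\rho)\ud\rho/\rho<\infty$.
\end{definition}

For such a function and $T>0$,
\begin{equation}\label{dini}
\int_0^\infty\omega(Te^{-s})\ud s\le C(1+\log_+T).
\end{equation}

We use the sum and chain rules for subdifferentials, and the fact that the directional derivative $F'(a;\cdot)$ is the support function of $\p F(a)$; see \cite[Section 23]{R}. If $G$ is a norm, then $\p G$ is bounded, $\p G(\rho\xi)=\p G(\xi)$ for $\rho>0$, and
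\begin{equation}\label{euler}
N\cdot\xi=G(\xi)\qquad\text{for }N\in\p G(\xi).
\end{equation}
If $G$ is a Dini norm, then $\nabla G$ is odd and there is a Dini modulus $\omega_G$ such that
\begin{equation}\label{modulus}
|N-\nabla G(\xi)|\le\omega_G\big(|\xi'-\xi|/|\xi|\big)\qquad\text{for }\xi\ne0,\ N\in\p G(\xi').
\end{equation}
When a subgradient is decomposed as a sum or an integral of subgradients, we choose the terms measurably, for instance by taking the decomposition of least $L^2$ norm.

Assume from now on that $\eps(\LL)\le1/2$. The fundamental solution $\Gamma(x,\tau)$ of $\p_t-\LL$ has Fourier transform $\exp(-\tau A^{\alpha\beta}\xi_\alpha\xi_\beta)$. Hence $\Gamma$ is even in $x$, $\int\Gamma(x,\tau)\ud x=I$, and
\[
\Gamma(x,\tau)=\tau^{-n/2}\Gamma(x/\sqrt\tau,1).
\]
The function $\Gamma(\cdot,1)$ stays in a bounded subset of the Schwartz class. As $\eps(\LL)\to0$, it converges in that class to $\gamma I$, where $\gamma(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$.

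Let $\mathbb S_k$ be the Euclidean space of symmetric arrays $h=(h_{\alpha\beta})$ with entries in $\RR^k$. Linear maps defined on $\RR^k$ act on $\mathbb S_k$ entry by entry. For bounded $\phi:\RR^n\to\RR^m$ define
\[
\Pi[\phi]=\int_{\RR^n}\KK(y)\phi(y)\ud y\in\mathbb S_m,\qquad \KK_{\alpha\beta}=2\p_\alpha\p_\beta\Gamma(\cdot,1).
\]
The kernel $\KK$ is even and has integral zero. Therefore
\begin{equation}\label{kill}
\Pi[\phi]=0\qquad\text{if $\phi$ is constant or odd.}
\end{equation}
For $\LL=\Delta$ we write $\KK_0,\Pi_0$. This kernel is scalar, so $\Pi_0$ acts on maps into any $\RR^k$. Since $\p_\alpha\p_\beta\gamma=(\frac14y_\alpha y_\beta-\frac12\delta_{\alpha\beta})\gamma$, we have
\begin{equation}\label{pairing}
\langle h,\Pi_0[\phi]\rangle=\int_{\RR^n}q_h\cdot\phi\,\gamma\ud y,\qquad
q_h(y):=\tfrac12h_{\alpha\beta}y_\alpha y_\beta-h_{\alpha\alpha}.
\end{equation}

Finally, suppose that $X$ is a Lipschitz curve in a Euclidean space and that $\frac{\mathrm d}{\mathrm ds}|X|\le|e|$ almost everywhere on the set $\{|X|>K\}$. Applying this to $(|X|-K)_+$ gives
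\begin{equation}\label{barrier}
|X(s)|\le\max\{|X(s_0)|,K\}+\int_{s_0}^s|e|\qquad(s\ge s_0).
\end{equation}

\section{Proof of Theorem \ref{thm1}: the Hessian bound}

We first derive the equation for the averaged Hessian. In this step $F$ may be any convex Lipschitz function.

Let $u$ solve \eqref{eq} and put $M_0=1+\|u\|_{L^2(\CC_1)}$. The function $\LL u-\p_tu$ is bounded by $C$. By the interior estimates for parabolic systems with constant coefficients, $u$ and $\nabla u$ are continuous and bounded by $CM_0$ in $\CC_{7/8}$. Multiply $u$ by a smooth cutoff that equals $1$ on $\CC_{3/4}$ and vanishes outside $\CC_{7/8}$, and keep the name $u$ for the product. Then $f:=\LL u-\p_tu$ satisfies $|f|\le CM_0$ on $\RR^n\times(-\infty,0]$, and
\begin{equation}\label{duhamel}
u(\cdot,t)=-\int_0^\infty\Gamma(\cdot,\tau)*f(\cdot,t-\tau)\ud\tau .
\end{equation}
Choose a Borel map $N$ with $N(z)\in\p F(u(z))$ for every $z$, such that $f=\lambda N+g$ almost everywhere in $\CC_{3/4}$.

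Fix $z_0\in\CC_{1/2}$ and move the origin to $z_0$. Put $a=u(0)$ and $L=\nabla u(0)$, and define
\begin{gather*}
H(s)=-\int_{e^{-2s}}^\infty\int_{\RR^n}D^2\Gamma(x,\tau)f(x,-\tau)\ud x\ud\tau\in\mathbb S_m,\\
w^s(y)=e^{2s}u(e^{-s}y,-e^{-2s}),\qquad N^s(y)=N(e^{-s}y,-e^{-2s}).
\end{gather*}
By \eqref{duhamel}, $H(s)$ is the value at $x=0$ of $\Gamma(\cdot,r^2)*D^2u(\cdot,-r^2)$, where $r=e^{-s}$. As a function of $z_0$, it therefore converges to $D^2u(z_0)$ in $L^2$ as $s\to\infty$. Since $\p_tu=\LL u-f$, estimate \eqref{est} will follow from
\begin{equation}\label{goal}
\sup_{s\ge0}|H(s)|\le CM_0\qquad\text{for every }z_0\in\CC_{1/2}.
\end{equation}

\begin{lemma}\label{expansion}
There is $M=CM_0$ with the following properties. The curve $H$ satisfies $H(0)=0$, $|\dot H|\le M$, and
\begin{equation}\label{ode}
\dot H(s)=-\lambda(z_0)\Pi[N^s]+e_0(s),\qquad\int_0^\infty|e_0|\ud s\le M .
\end{equation}
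Moreover, with $\eps=C(n)\eps(\LL)$, for all $s\ge0$ and $y\in\RR^n$,
\begin{equation}\label{taylor}
\big|w^s(y)-e^{2s}a-e^sLy-q_{H(s)}(y)\big|\le\big(M+\eps|H(s)|\big)(1+|y|^3).
\end{equation}
\end{lemma}

\begin{proof}
We have $H(0)=0$ because $f(\cdot,-\tau)=0$ for $\tau\ge1$. Differentiating and using the scaling of $\Gamma$, we find
\[
\dot H(s)=-\Pi\big[f(e^{-s}\,\cdot\,,-e^{-2s})\big]
\]
for almost every $s\in\RR$. Hence $|\dot H|\le CM_0$.

A point with $t\le0$ outside the original cylinder $\CC_{3/4}$ lies at distance at least $1/4$ from $z_0$. So \eqref{data} gives
\[
|f(z)-\lambda(z_0)N(z)-g(z_0)|\le CM_0\,\omega_1(d(z,z_0)),\qquad\omega_1(\rho)=\omega(\rho)+\min\{\rho,1\}.
\]
The constant $g(z_0)$ is annihilated by $\Pi$. Thus the equation in \eqref{ode} holds with
\[
|e_0(s)|\le CM_0\int|\KK(y)|\,\omega_1\big(e^{-s}(1+|y|)\big)\ud y ,
\]
and the bound on $\int|e_0|$ follows from \eqref{dini} and Fubini's theorem.

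For \eqref{taylor}, let $r=e^{-s}$ and write $u=u_1+u_2$, where $u_1$ and $u_2$ are given by \eqref{duhamel} with sources $f\chi_{\{t>-4r^2\}}$ and $f\chi_{\{t\le-4r^2\}}$. On $\RR^n\times[-r^2,0]$ we have $\p_tu_2=\LL u_2$ and
\begin{gather*}
|u_1|\le CM_0r^2,\qquad|\nabla u_1|\le CM_0r,\\
|D^ku_2|\le CM_0\int_{3r^2}^\infty\tau^{-k/2}\ud\tau\le CM_0r^{2-k}\qquad(k=3,4).
\end{gather*}
In particular $|\p_t\nabla u_2|\le CM_0/r$ and $|\p_t^2u_2|\le CM_0/r^2$. Taylor's formula gives
\[
u_2(ry,-r^2)=u_2(0)+r\nabla u_2(0)y+\tfrac{r^2}2D^2u_2(0)[y,y]-r^2\LL u_2(0)+O\big(M_0r^2(1+|y|^3)\big).
\]
Here $u_2(0)=a+O(M_0r^2)$, $\nabla u_2(0)=L+O(M_0r)$, and
\[
D^2u_2(0)=H(s-\log2)=H(s)+O(M_0).
\]
It remains to note that $|A^{\alpha\beta}H_{\alpha\beta}-H_{\alpha\alpha}|\le C(n)\eps(\LL)|H|$.
\end{proof}

The next two lemmas will also be applied to linear images of $u$, so we state them abstractly. Let $G$ be a norm on $\RR^k$, where either $k=m$ or $\LL=\Delta$. Let $a\in\RR^k$, $L\in\RR^{k\times n}$, $M>0$ and $\eps\in[0,1]$. Suppose that a Lipschitz curve $h:[0,\infty)\to\mathbb S_k$ and measurable maps $w^s(y),N^s(y)\in\RR^k$ satisfy
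\begin{equation}\label{abstract}
\begin{gathered}
|\dot h|\le M,\qquad N^s(y)\in\p G(w^s(y)),\\
\big|w^s(y)-e^{2s}a-e^sLy-q_{h(s)}(y)\big|\le\big(M+\eps|h(s)|\big)(1+|y|^3).
\end{gathered}
\end{equation}
For $\delta\in(0,1]$ define the \emph{switching time}
\begin{equation}\label{switch}
\sigma=\inf\big\{s\ge0:\ e^{2s}|a|+e^s|L|\ge\delta\,(M+|h(s)|)\big\}\in[0,\infty].
\end{equation}

\begin{lemma}\label{active}
There is $\delta_0=\delta_0(n,G)>0$ with the following property. If $\delta\le\delta_0$, $\eps\le\delta$ and $\|\KK-\KK_0\|_{L^1}\le\delta$, then
\[
\langle h(s),\Pi[N^s]\rangle\ge c|h(s)|-CM\qquad\text{for }0\le s<\sigma .
\]
The constants depend only on $n$ and $G$. No smoothness of $G$ is required.
\end{lemma}

\begin{proof}
For $s<\sigma$, the function $E=w^s-q_{h}$ satisfies $|E|\le2(M+\delta|h|)(1+|y|^3)$. By \eqref{euler},
\[
N^s\cdot q_h=G(w^s)-N^s\cdot E\ge G(q_h)-C|E| .
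\]
The map $h\mapsto\int G(q_h)\gamma\ud y$ is a norm on $\mathbb S_k$, so it is at least $2c|h|$ for some $c>0$. Now \eqref{pairing} yields
\[
\langle h,\Pi[N^s]\rangle\ge\langle h,\Pi_0[N^s]\rangle-C\delta|h|\ge(2c-C\delta)|h|-CM .
\]
Take $\delta_0$ so small that $C\delta_0\le c$.
\end{proof}

\begin{lemma}\label{passive}
If $G$ is a Dini norm and $\sigma<\infty$, then
\[
\int_\sigma^\infty\big|\Pi[N^s]\big|\ud s\le C(n,m,G,\delta).
\]
\end{lemma}

\begin{proof}
Put $X(s)=e^{2s}|a|$, $Y(s)=e^s|L|$, $Z=\max\{X,Y\}$ and $\mu=M+|h|$. For $s\ge\sigma$ we have
\[
Z(s)\ge\tfrac\delta2e^{s-\sigma}\mu(\sigma),\qquad\mu(s)\le(1+s-\sigma)\mu(\sigma).
\]
Also $\min\{X,Y\}=e^{-|s-s_*|}Z$, where $s_*=\log(|L|/|a|)\in[-\infty,\infty]$. Hence
\begin{equation}\label{ratio}
\frac{\mu+\min\{X,Y\}}{Z}\le C\vartheta(s),\qquad\vartheta(s):=e^{-(s-\sigma)/2}+e^{-|s-s_*|}.
\end{equation}

Let $\ell^s(y)=e^{2s}a$ if $X(s)\ge Y(s)$, and $\ell^s(y)=e^sLy$ otherwise. Choose a unit vector $v$ such that $|Ly|\ge|L|\,|v\cdot y|$ for all $y$. By \eqref{abstract} and \eqref{ratio},
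\[
|w^s-\ell^s|\le C\vartheta Z(1+|y|^3),\qquad|\ell^s|\ge Z\min\{1,|v\cdot y|\}.
\]
The function $\nabla G(\ell^s)$ is constant or odd in $y$. Therefore \eqref{kill} and \eqref{modulus} give
\[
\big|\Pi[N^s]\big|\le\int|\KK(y)|\,\omega_G\big(T(y)\vartheta(s)\big)\ud y,\qquad T(y)=\frac{C(1+|y|^3)}{\min\{1,|v\cdot y|\}} .
\]
We have $\omega_G(\rho+\rho')\le\omega_G(2\rho)+\omega_G(2\rho')$. So \eqref{dini} implies
\[
\int_\sigma^\infty\omega_G(T\vartheta(s))\ud s\le C(1+\log_+T),
\]
with a constant independent of $\sigma$ and $s_*$. Finally, $|\KK|(1+\log_+T)$ is integrable over $\RR^n$, uniformly in $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\delta=\min\{1,\delta_0(n,F)\}$. Choose $\eps_0\le1/2$ so small that $\eps(\LL)\le\eps_0$ implies $\eps\le\delta$ in Lemma \ref{expansion} and $\|\KK-\KK_0\|_{L^1}\le\delta$. Then \eqref{abstract} holds with $G=F$ and $h=H$.

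For $s<\sigma$, equation \eqref{ode} and Lemma \ref{active} show that $\frac{\mathrm d}{\mathrm ds}|H|\le|e_0|$ wherever $|H|>CM$. By \eqref{barrier},
\begin{equation}\label{first}
|H(s)|\le CM\qquad\text{for all finite }s\in[0,\sigma].
\end{equation}
If $\sigma<\infty$, then \eqref{ode} and Lemma \ref{passive} give $\int_\sigma^\infty|\dot H|\ud s\le CM$. This proves \eqref{goal}, and hence \eqref{est}.
\end{proof}

\section{Proof of Theorem \ref{thm2}: potentials with corners}

Throughout this section $\LL=\Delta$, so $\eps=0$ and $\Pi=\Pi_0$ commutes with linear maps of the target. We keep the notation of Section 3 and again prove \eqref{goal}.

\begin{proof}[Proof of part (i)]
The term $\lambda\nabla\ell$ can be absorbed into $g$, so we assume $\ell=0$. Write
\[
N=\sum_jB_j^TN_j,\qquad N_j\in\p F_j(B_ju-b_j).
\]
After $M$ is enlarged by a fixed factor, Lemma \ref{expansion} shows that \eqref{abstract} holds for each $j$, with $G=F_j$ and with $(w^s,N^s,a,L,h)$ replaced by
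\[
\big(B_jw^s-e^{2s}b_j,\ N_j^s,\ B_ja-b_j,\ B_jL,\ B_jH\big).
\]
Fix $\delta$ small enough for all the norms $F_j$. Let $\sigma_j$ be the corresponding switching times, and put $S(s)=\{j:\sigma_j>s\}$. By Lemma \ref{passive}, equation \eqref{ode} becomes
\begin{equation}\label{odesum}
\dot H=-\lambda(z_0)\sum_{j\in S(s)}B_j^T\Pi[N_j^s]+e_1(s),\qquad\int_0^\infty|e_1|\ud s\le CM .
\end{equation}

The half-line splits into at most $J+1$ intervals on which $S(s)$ is constant. Consider one of them, with left endpoint $s_0$ and with $S(s)=S$. Let $P$ be the orthogonal projection of $\RR^m$ onto $\sum_{j\in S}\operatorname{ran}B_j^T$.

By \eqref{odesum}, $(I-P)\dot H=(I-P)e_1$. Hence $(I-P)H$ changes by at most $CM$ on the interval. For the other component, note that $B_jP=B_j$ for $j\in S$, and that $\sum_{j\in S}|B_jH|\ge c|PH|$. The constant is uniform because there are finitely many sets $S$. Lemma \ref{active} gives
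\[
\Big\langle PH,\sum_{j\in S}B_j^T\Pi[N_j^s]\Big\rangle=\sum_{j\in S}\langle B_jH,\Pi[N_j^s]\rangle\ge c|PH|-CM .
\]
So $\frac{\mathrm d}{\mathrm ds}|PH|\le|e_1|$ wherever $|PH|>CM$. By \eqref{barrier}, $|H|\le2|H(s_0)|+CM$ on the interval. Starting from $H(0)=0$ and repeating this at most $J+1$ times, we obtain \eqref{goal}.
\end{proof}

For a general norm on $\RR^2$ there may be infinitely many switching times. What replaces finiteness is that the directions which have not yet switched concentrate exponentially fast near a single line.

\begin{proof}[Proof of part (ii)]
Every centrally symmetric planar convex body is a zonoid \cite[Section 3.5]{Sch}. That is, there is a finite positive measure $\nu$ on $S^1$ such that
\[
F(\xi)=\int_{S^1}|\theta\cdot\xi|\ud\nu(\theta).
\]
Comparing support functions shows that $\p F(\xi)$ consists of the vectors $\int\theta\,\varsigma(\theta)\ud\nu$, where $\varsigma(\theta)$ is a subgradient of the absolute value at $\theta\cdot\xi$. Accordingly, write $N=\int\theta N_\theta\ud\nu(\theta)$, where $N_\theta$ is a subgradient of the absolute value at $\theta\cdot u$.

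Fix $\delta$ small enough for both $F$ and the absolute value. For each $\theta$, condition \eqref{abstract} holds with $k=1$ and the data
\[
\big(\theta\cdot w^s,\ N_\theta^s,\ \theta\cdot a,\ \theta^TL,\ \theta\cdot H\big).
\]
Let $\sigma_\theta$ be the switching time, which is a lower semicontinuous function of $\theta$. Put $S(s)=\{\theta:\sigma_\theta>s\}$. The bound in Lemma \ref{passive} does not depend on $\theta$, so Fubini's theorem gives
\begin{equation}\label{odeint}
\dot H=-\lambda(z_0)\int_{S(s)}\theta\,\Pi[N_\theta^s]\ud\nu(\theta)+e_1(s),\qquad\int_0^\infty|e_1|\ud s\le CM .
\end{equation}

\smallskip\noindent\emph{Step 1: before the whole vector switches.}
Let $\sigma$ be the switching time \eqref{switch} for $G=F$ and $h=H$. The proof of \eqref{first} used only Lemma \ref{active}, so \eqref{first} is valid here. We may therefore assume $\sigma<\infty$. Since $|\dot H|\le M$,
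\begin{equation}\label{linear}
|H(s)|\le CM(1+s-\sigma)\qquad(s\ge\sigma).
\end{equation}

\smallskip\noindent\emph{Step 2: the first component.}
Choose a unit vector $v$ with $|Lv|=|L|$. By the definition of $\sigma$, one of the vectors $e^{2\sigma}a$ and $e^\sigma Lv$ has length at least $\delta M/2$. Call it $p$, and complete $p_1=p/|p|$ to an orthonormal basis $p_1,p_2$ of $\RR^2$. If $s\ge\sigma$ and $\theta\in S(s)$, then
\[
e^{s-\sigma}|\theta\cdot p|\le e^{2s}|\theta\cdot a|+e^s|L^T\theta|\le\delta\big(M+|H(s)|\big).
\]
Together with \eqref{linear}, this yields
\begin{equation}\label{arc}
|\theta\cdot p_1|\le C(1+s-\sigma)e^{-(s-\sigma)}\qquad\text{for }\theta\in S(s).
\end{equation}
The right-hand side is integrable over $[\sigma,\infty)$. So \eqref{odeint} shows that $H_1:=p_1\cdot H$ satisfies $|H_1|\le CM$ for all $s$.

\smallskip\noindent\emph{Step 3: the second component.}
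Put $H_2=p_2\cdot H$. By \eqref{arc}, there is a constant $C_1$ such that $|\theta\cdot p_2|\ge1/2$ whenever $s\ge\sigma+C_1$ and $\theta\in S(s)$. By Step 2,
\[
(\theta\cdot p_2)H_2=\theta\cdot H-(\theta\cdot p_1)H_1=\theta\cdot H+O(M).
\]
For these $s$ and $\theta$, Lemma \ref{active} gives
\[
\big\langle(\theta\cdot p_2)H_2,\Pi[N_\theta^s]\big\rangle\ge c|\theta\cdot H|-CM\ge\tfrac c2|H_2|-CM .
\]
Hence, by \eqref{odeint}, $\frac{\mathrm d}{\mathrm ds}|H_2|\le|e_1|$ wherever $s\ge\sigma+C_1$ and $|H_2|>CM$. On $[\sigma,\sigma+C_1]$ we have \eqref{linear}. Now \eqref{barrier} gives $|H_2|\le CM$ for all $s$, which proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{thm3}: the symmetry criterion}

We identify $\RR^2$ with $\mathbb C$. The first lemma detects a lack of central symmetry through a single Fourier coefficient.

\begin{lemma}\label{lemma-fourier}
Let $h$ be the support function of a compact convex set $K\subset\RR^m$. For linear $L:\RR^2\to\RR^m$ put
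\[
\mathcal J(L)=\int_0^{2\pi}h(Le^{i\varphi})\,e^{-3i\varphi}\ud\varphi .
\]
If $K$ is not centrally symmetric, then $\mathcal J(L)\ne0$ for some $L$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal J\equiv0$. Fix $L$ and put $\eta=h\circ L$. For $\kappa\in\mathbb C$ with $|\kappa|<1$, let $Ty=y+\kappa\bar y$, so that $\det T=1-|\kappa|^2$.

If $\Phi$ is positively homogeneous of degree $-2$ on $\RR^2\setminus\{0\}$, polar coordinates give $\int_{S^1}\Phi=\det T\int_{S^1}\Phi\circ T$. Apply this to $\Phi(y)=\eta(T^{-1}y)y^{-3}$. We obtain
\begin{align*}
0=\frac{\mathcal J(LT^{-1})}{\det T}
&=\int_0^{2\pi}\eta(e^{i\varphi})\big(e^{i\varphi}+\kappa e^{-i\varphi}\big)^{-3}\ud\varphi\\
&=\sum_{j\ge0}\binom{-3}{j}\kappa^j\int_0^{2\pi}\eta(e^{i\varphi})e^{-i(3+2j)\varphi}\ud\varphi .
\end{align*}
Since $\eta$ is real, all of its odd Fourier coefficients vanish except those of order $\pm1$. So the odd part of $\eta$ is linear.

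As $L$ was arbitrary, the odd part of $h$ is linear on every plane through the origin. It is therefore linear on $\RR^m$, say equal to $\xi\mapsto c\cdot\xi$. Then $K-c$ has an even support function, and $K$ is symmetric about $c$.
\end{proof}

The second lemma describes the piecewise affine potentials that satisfy the symmetry condition.

\begin{lemma}\label{lemma-arr}
Let $F=\max\{\ell_1,\dots,\ell_I\}$ with $\ell_i$ affine, and suppose that every $\p F(a)$ is centrally symmetric. Let $\mathcal P$ be the set of hyperplanes of the form $\{\ell_i=\ell_j\}$. Then
\[
F=\ell+\sum_{P\in\mathcal P}c_P\operatorname{dist}(\cdot,P)
\]
for some affine $\ell$ and some $c_P\ge0$.
\end{lemma}

\begin{proof}
Fix $P\in\mathcal P$. For $a\in P$, let $W(a)$ be the width of $\p F(a)$ in the direction normal to $P$. Let $v$ be parallel to $P$. For all small $t>0$, the set $\p F(a\pm tv)$ is the face of $\p F(a)$ on which $N\mapsto\pm N\cdot v$ is maximal. Central symmetry exchanges these two faces, so $W(a+tv)=W(a-tv)$, and this value does not depend on $t$. By compactness, $W$ is constant outside a finite set on every segment in $P$.

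Now consider the points of $P$ that lie on no other member of $\mathcal P$. At such points $W$ is locally constant on $P$, and it equals the jump of the normal derivative of $F$. Joining two of them by a segment shows that this jump has a single value $2c_P\ge0$.

The function $F-\sum c_P\operatorname{dist}(\cdot,P)$ is continuous, and it is affine on each cell of the arrangement $\mathcal P$. Its gradient does not jump across any common facet of two cells. Hence it is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1: construction of the solution.}
It suffices to work in the disc $B_1\subset\RR^2$, because we can add variables on which $u$ does not depend. Let $\Lambda$ be the Lipschitz constant of $F$, and let $h=F'(a;\cdot)$ be the support function of $\p F(a)$. Lemma \ref{lemma-fourier} provides $L_0$ with $\mathcal J(L_0)\ne0$.

For $b\in\RR^m$, let $u_b$ be the unique minimizer of \eqref{energy} in $B_1$ with boundary values $b+L_0x$. It satisfies $\Delta u_b\in\p F(u_b)$. In particular $|\Delta u_b|\le\Lambda$, so
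\begin{equation}\label{close}
\|u_b-b-L_0x\|_{C^{1,1/2}(\overline B_1)}\le C\Lambda ,
\end{equation}
with $C$ independent of $b$ and $L_0$. By \eqref{close} and uniqueness, the map $b\mapsto u_b(0)-b$ is bounded and continuous. Brouwer's theorem gives $b$ with $u_b(0)=a$.

Put $u=u_b$ and $L=\nabla u(0)$. Then
\[
|\mathcal J(L)-\mathcal J(L_0)|\le2\pi\Lambda|L-L_0|\le C\Lambda^2 .
\]
Since $\mathcal J$ is positively homogeneous of degree one, we can ensure $\mathcal J(L)\ne0$ by replacing $L_0$ at the outset with a large positive multiple.

\smallskip\noindent\emph{Step 2: the logarithm.}
Take a Borel representative $f$ of $\Delta u$ with $f\in\p F(u)$ everywhere, and set $F_r(\xi)=(F(a+r\xi)-F(a))/r$. Then
\[
f(ry)\in\p F_r\Big(\frac{u(ry)-a}r\Big).
\]
As $r\to0$, we have $F_r\to h$ locally uniformly and $(u(ry)-a)/r\to Ly$. Passing to the limit in the subgradient inequality shows that every limit point of $f(ry)$ lies in $\p h(Ly)$. Hence $L^Tf(ry)\to\nabla(h\circ L)(y)$ at every point $y$ where $h\circ L$ is differentiable.

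Write $\eta(\varphi)=h(Le^{i\varphi})$. In complex notation, $\nabla(h\circ L)(e^{i\varphi})=e^{i\varphi}(\eta+i\eta')$ for almost every $\varphi$. Dominated convergence and an integration by parts give
\[
k(r):=\int_0^{2\pi}L^Tf(re^{i\varphi})\,e^{2i\varphi}\ud\varphi\ \longrightarrow\ \int_0^{2\pi}(\eta+i\eta')e^{3i\varphi}\ud\varphi=4\,\overline{\mathcal J(L)} .
\]
Define
\[
\psi(r)=r^{-2}\int_0^{2\pi}L^Tu(re^{i\varphi})\,e^{2i\varphi}\ud\varphi .
\]
The equation $\Delta u=f$ in polar coordinates gives $(r^5\psi')'=r^3k$. Also $r^5\psi'\to0$ as $r\to0$, because $u\in C^1$. Therefore $r\psi'(r)\to\overline{\mathcal J(L)}$, and so
\[
\psi(r)/\log r\to\overline{\mathcal J(L)}\ne0 .
\]
Subtracting an affine map from $u$ does not change $\psi$. This proves \eqref{loggrowth}. In particular $D^2u$ is unbounded near the origin, and $F$ is not regular.

\smallskip\noindent\emph{Step 3: sufficiency.}
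Assume that all subdifferentials of $F$ are centrally symmetric. In case (a), Lemma \ref{lemma-arr} puts $F$ in the form required by Theorem \ref{thm2}(i).

In cases (b) and (c), let $c$ be the centre of $\p F(0)$. Then $F_0(\xi)=F(\xi)-c\cdot\xi$ is a seminorm, and the linear part can be absorbed into $g$.

In case (b), suppose $F_0(\xi_0)=0$ for some $\xi_0\ne0$. Then $F_0(\xi_0+\cdot)=F_0$, so $F_0$ is differentiable at the origin and hence vanishes. Otherwise $F_0$ is a Dini norm. In both situations Theorem \ref{thm2}(i) applies.

In case (c), $F_0$ is either a norm or of the form $|\theta\cdot\xi|$ with $\theta\in\RR^2$. These are covered by parts (ii) and (i) of Theorem \ref{thm2}.

Finally, let $F$ be a regular polyhedral norm. We can apply Lemma \ref{lemma-arr} with linear functions $\ell_i$. All the hyperplanes then pass through the origin, and $\ell=0$ because $F$ is even and $F(0)=0$. Thus $F=\sum_j|\theta_j\cdot\xi|$. The converse is contained in Theorem \ref{thm2}(i).
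\end{proof}

We close by showing that, for $m\ge3$, the Dini condition in Theorem \ref{thm1} cannot be weakened to continuity. Note that all subdifferentials of a differentiable norm are centrally symmetric.

\begin{proposition}\label{generic}
Let $n\ge2$ and $m\ge3$. There are norms $F\in C^1(\RR^m\setminus\{0\})$ for which no constant $C$ makes \eqref{est} true for all stationary solutions of $\Delta u\in\p F(u)$.
\end{proposition}

\begin{proof}
The norms on $\RR^m$, with uniform convergence on the unit sphere, form a Baire space. Let $\mathcal N_k$ be the set of norms with the following property: for all $b$ and $L_0$, the planar minimizer with boundary values $b+L_0x$ satisfies
\[
\|D^2u\|_{L^\infty(B_{1/2})}\le k(1+|b|+|L_0|).
\]
A norm for which \eqref{est} holds belongs to some $\mathcal N_k$. By \eqref{close} and uniqueness, minimizers depend continuously on $F$, so each $\mathcal N_k$ is closed.

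The norms whose dual ball is the convex hull of finitely many points $\pm p_i$, with the $p_i$ in general position, are dense. The facets of such a ball are simplices of dimension $m-1\ge2$. Each facet is a subdifferential of the norm and is not centrally symmetric. By Steps 1 and 2 above, these norms lie in no $\mathcal N_k$. Hence each $\mathcal N_k$ is nowhere dense.

Next consider the norms with $\operatorname{diam}\p F(\xi)\ge1/k$ at some unit vector $\xi$. They form a closed set, which is nowhere dense because smooth norms are dense. By Baire's theorem, some norm avoids all the sets in these two countable families. It is differentiable, hence $C^1$, away from the origin, and \eqref{est} fails for it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFSW} G. Aleksanyan, M. Fotouhi, H. Shahgholian, G. S. Weiss, Regularity of the free boundary for a parabolic cooperative system, \emph{Calc. Var. Partial Differential Equations} 61 (2022).

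\bibitem{ALS} J. Andersson, E. Lindgren, H. Shahgholian, Optimal regularity for the no-sign obstacle problem, \emph{Comm. Pure Appl. Math.} 66 (2013).

\bibitem{ALS2} J. Andersson, E. Lindgren, H. Shahgholian, Optimal regularity for the parabolic no-sign obstacle type problem, \emph{Interfaces Free Bound.} 15 (2013).

\bibitem{ASUW} J. Andersson, H. Shahgholian, N. Uraltseva, G. S. Weiss, Equilibrium points of a singular cooperative system with free boundary, \emph{Adv. Math.} 280 (2015).

\bibitem{ASW} J. Andersson, H. Shahgholian, G. S. Weiss, Uniform regularity close to cross singularities in an unstable free boundary problem, \emph{Comm. Math. Phys.} 296 (2010).

\bibitem{DTW} L. Du, X. Tang, C. Wang, Optimal regularity of solutions to a singular cooperative system, arXiv:2609.13604 (2026).

\bibitem{IMN} E. Indrei, A. Minne, L. Nurbekyan, Regularity of solutions in semilinear elliptic theory, \emph{Bull. Math. Sci.} 7 (2017).

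\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Sh} H. Shahgholian, $C^{1,1}$ regularity in semilinear elliptic problems, \emph{Comm. Pure Appl. Math.} 56 (2003).

\bibitem{SUW} H. Shahgholian, N. Uraltseva, G. S. Weiss, A parabolic two-phase obstacle-like equation, \emph{Adv. Math.} 221 (2009).

\bibitem{U} N. N. Uraltseva, Two-phase obstacle problem, \emph{J. Math. Sci.} 106 (2001).

\end{thebibliography}
\end{document}
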